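\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\gn}{\gimel\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\pts}{pt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tp}{tp}

\title{Counting with nonstandard integers:\\
a model of ZF in which all Dedekind-finite sets are comparable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that, if ZF is consistent, then so is ZF + ``there is an infinite Dedekind-finite set'' + ``of any two Dedekind-finite sets, one injects into the other''. In our model the Dedekind-finite cardinals, with their sum, product and order, form a proper elementary extension of the integers. Sageev obtained such a model in 1981 from an inaccessible cardinal. No large cardinal is used here.
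\end{abstract}

\section*{Introduction}
The realizability models of Krivine \cite{krivine} contain an extension $\gn$ of the integers, and a set $\gimel\mathbf n$, usually infinite, for each $n$ in $\gn$. These sets follow laws of finite counting: $\gimel\mathbf m\times\gimel\mathbf n$ is equipotent with $\gimel(\mathbf{mn})$ and, in the model of threads, $\gimel\mathbf m$ does not map onto $\gimel\mathbf n$ when $m<n$ \cite[theorems 4.21 and 5.3]{krivine}. The idea behind this is that infinite sets can be \emph{measured by nonstandard integers}, as soon as every map between them can be tested on finite sets of the ground model, where the pigeonhole principle holds. Karagila \cite{karagila} reproduced the resulting sequence of cardinals in a symmetric extension, and compared the sets $\gimel\mathbf n$ with ultrapowers.

We consider a related problem on \emph{Dedekind-finite} sets, that is, sets into which $\NN$ does not inject. The following question is usually attributed to Tarski: if there is an infinite Dedekind-finite set, must there be two of them with incomparable cardinals? Sageev \cite{sageev} gave a negative answer, assuming an inaccessible cardinal. To our knowledge, no proof without this assumption has been published. We give one, by showing that the following is consistent relatively to ZF alone (theorem~\ref{main}):

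\begin{quote}
there is an infinite Dedekind-finite set, any two Dedekind-finite sets are comparable, and the Dedekind-finite cardinals form a nonstandard model of true arithmetic.
\end{quote}

From \cite{krivine} we keep the notation $\gn$, and our pigeonhole principle (theorem~\ref{pigeon}) resembles the counting laws above. We do not keep the realizability algebras, whose models in \cite{krivine} satisfy dependent choice and so have no infinite Dedekind-finite set. Two things must be added to this principle: every inequality in $\gn$ has to be witnessed by an injection, and \emph{every} Dedekind-finite set has to receive a measure. We use three devices.

\smallskip\noindent
$\bullet$~~\emph{Comparators} are generic injections which act inside finite sets. They are allowed exactly when an ultrafilter says that the finite counts permit them. The sets which they compare are a form of the combinatorial operators of Myhill \cite{myhill}, applied to Dedekind-finite cardinals by Ellentuck \cite{ellentuck}.

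\smallskip\noindent
$\bullet$~~\emph{Repeaters} list infinitely many copies of a configuration of comparators and repeaters, almost all of which act alike on a given finite set. They ensure that the objects we add do not give rise to Dedekind-finite sets of a new kind, so that the construction closes off after $\omega$ steps. They resemble the generic sequences used by Pincus \cite{pincus77} to add dependent choice.

\smallskip\noindent
$\bullet$~~The \emph{Ramsey theorem for finite models} of Hubi\v cka and Ne\v set\v ril \cite{HN} provides the ultrafilters. The passage from Ramsey properties to invariant ultrafilters is classical \cite{HL,blass,KPT}.

\smallskip\noindent
The passage from a homogeneous structure to a model of ZF is in the line of the transfer theorems of Jech--Sochor \cite[chapter 6]{jech} and Pincus \cite{pincus72}. We carry it out directly, because our structure is built in a generic extension.

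\section{Counting structures}
We work in ZFC. By recursion on $k\in\NN$, we define classes $\K_0\subseteq\K_1\subseteq\cdots$ of \emph{structures}, and ultrafilters attached to their members. This section defines $\K_{k+1}$ from $\K_k$ and its ultrafilters. Sections 2 and 3 then supply the ultrafilters for the new class.

A structure is a linearly ordered set in which every element has a \emph{sort} and carries some data. Isomorphisms preserve the order, the sorts and the data. Each sort has a \emph{level} in $\NN$, and $\K_k$ consists of the structures whose elements have level $\le k$. There is one sort of level $0$. Its elements are called \emph{points}, and the others are called \emph{operators}. The set of points of $C$ is written $\pts(C)$, and $E\sub C$ means that $E$ is a substructure of $C$.

The class $\K_0$ consists of the finite linearly ordered sets of points, the empty set included. Every subset of such a structure is a substructure.

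\subsection*{Multiplicities and coherent families}
Let $E\in\K_k$. A \emph{point extension} of $E$ is a structure $F$ such that $E\sub F$ and $F\setminus E$ consists of points. Let $[E,F]$ be the isomorphism type of the pair, and $T(E)$ the set of these types.

If $E\sub C$, let $\Ext(E,C)$ be the set of point extensions $F$ of $E$ with $F\sub C$. It is finite, and its greatest element is $E\cup\pts(C)$ (lemma~\ref{basic}). We put
\[\tau(E,C)=[E,E\cup\pts(C)],\]
and we define $r_{C,E}:T(C)\to T(E)$ by $r_{C,E}([C,F])=\tau(E,F)$.

A \emph{multiplicity} on $E$ is a function $m:T(E)\to\NN$. We put
\[X_m(E,C)=\{(F,i);\ F\in\Ext(E,C),\ i<m([E,F])\},\qquad
\widehat m([E,F])=\sum_{F'\in\Ext(E,F)}m([E,F']).\]
Thus $X_m(E,C)$ is a finite set with $\widehat m(\tau(E,C))$ elements.

\smallskip\noindent
{\bf Definition.} A \emph{coherent family} on $\K_k$ assigns to each $E\in\K_k$ an ultrafilter $U_E$ on $T(E)$, depending only on the isomorphism type of $E$, in such a way that
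\[Z\in U_E\iff r_{C,E}^{-1}(Z)\in U_C\qquad\text{whenever }E\sub C\in\K_k,\ Z\subseteq T(E).\]

\subsection*{The next level}
Suppose that $\K_k$ and a coherent family on it are given. There are two kinds of sorts of level $k+1$. The structures which appear in them are taken up to isomorphism, and the level is considered as part of the sort.

\smallskip\noindent
$\bullet$~~A \emph{comparator sort} is a triple $(E,m,n)$, where $E\in\K_k$ and $m,n$ are multiplicities on $E$ satisfying one of the following conditions:

\emph{exact case:} $\widehat m=\widehat n$ holds $U_E$-almost everywhere;

\emph{slack case:} for each $l\in\NN$, $\widehat m+l\le\widehat n$ holds $U_E$-almost everywhere.

\noindent
In a structure $C$, an element $u$ of this sort carries an embedding $\iota_u:E\to C$, with range $E_u$, and a map $f_u:X_u(C)\to Y_u(C)$, where $X_u(C)=X_m(E_u,C)$ and $Y_u(C)=X_n(E_u,C)$.

\smallskip\noindent
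$\bullet$~~A \emph{repeater sort} is a pair $(E,B)$, where $E\sub B\in\K_k$ and $E$ is a proper initial segment of $B$ which contains $\pts(B)$. An element $u$ of this sort carries embeddings $\iota_{u,i}:B\to C$ $(i\in\NN)$ which agree on $E$. The sets $B_{u,i}=\iota_{u,i}(B\setminus E)$ are the \emph{blocks} of $u$. They contain no point.

\smallskip
Let $\cl(u)$ consist of $u$ and the ranges of the embeddings carried by $u$. In particular $\cl(u)=\{u\}$ for a point. A set is \emph{finitely generated} if it is the union of the $\cl(u)$ for $u$ in a finite set, which we call a \emph{generating set}.

A subset $D$ of $C$ is \emph{closed} if $\cl(u)\subseteq D$ for all $u\in D$, and if, for every comparator $u\in D$,
\[f_u(F,i)=(F',i')\quad\text{implies}\quad(F\subseteq D\iff F'\subseteq D).\]
A closed set inherits the data of $C$ by restriction. A \emph{substructure} is a finitely generated closed set, and an \emph{embedding} is an isomorphism onto a substructure.

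The members $C$ of $\K_{k+1}$ are required to satisfy the following axioms.

\begin{itemize}
\item[S1.] $C$ is finitely generated, its points precede its operators, and $u=\max\cl(u)$ for each $u$.
\item[S2.] For each comparator $u$, the map $f_u$ is injective, and it is bijective in the exact case.
\item[S3.] For each repeater $u$, we have $B_{u,0}<B_{u,1}<\cdots$, and every $x<u$ lies below some block of $u$.
\item[S4.] For each repeater $u$ of sort $(E,B)$ and all large enough $i,j$, the map
\[\theta^u_{ij}:\iota_{u,i}(B)\cup\pts(C)\to\iota_{u,j}(B)\cup\pts(C)\]
which extends $\iota_{u,j}\iota_{u,i}^{-1}$ and fixes the points is an isomorphism.
\end{itemize}

\noindent
{\small{\bf Remark.} The data are to be read by increasing level. The sets $X_u(C)$ and $Y_u(C)$ depend only on the points and on the operators of $E_u$, whose level is lower than that of $u$.}

\begin{lemma}\label{basic}
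Let $C$ be a structure.\\
i) An intersection of closed sets is closed. A subset of a closed set $D$ is closed in $D$ iff it is closed in $C$. Every substructure is a structure.\\
ii) A set which contains $\pts(C)$, and contains $\cl(u)$ with each of its elements $u$, is closed. The union of two closed sets with the same points is closed.\\
iii) The set $\pts(C)$ is finite. Each finite $S\subseteq C$ lies in a least substructure $\gen S$, which is the union of the $\cl(s)$, $s\in S$, and of a set of points.
\end{lemma}
\begin{proof}
Item (i) follows from the definitions; the equivalence in the definition of closed sets ensures that bijections restrict to bijections. For (ii), note that when $E_u\subseteq D$ and $F\in\Ext(E_u,C)$, the inclusion $F\subseteq D$ only says that $\pts(F)\subseteq D$. By induction on the level, each $\cl(u)$ has finitely many points. Thus (iii) follows from S1, (i) and (ii).
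\end{proof}

\noindent
{\bf Notation.} The \emph{type} $\tp(\vec s\,)$ of a finite tuple is the isomorphism type of $(\gen{\vec s\,},\vec s\,)$.

\begin{lemma}\label{sep}
Let $D$ be a finitely generated subset of a structure $C$.\\
i) For each $x\in C$, the set $\{y\in D;\ y\le x\}$ is finitely generated. Hence it is empty or has a greatest element.\\
ii) If $u\notin D$ is a repeater, almost all blocks of $u$ lie above $\{y\in D;\ y<u\}$.\\
iii) $C$ is countable and well ordered. Hence there is at most one isomorphism between two structures.
\end{lemma}
\begin{proof}
i) We may suppose $D=\cl(v)$, and we argue by induction on the level of $v$. There is nothing to prove if $v\le x$ or if $v$ is a point. Otherwise, by S3, the elements $\le x$ of $\cl(v)$ are those of finitely many ranges of embeddings carried by $v$. These ranges are finite unions of sets $\cl(w)$, with $w$ of lower level.\\
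ii) Apply (i) with $x=u$, then S3.\\
iii) Each $\cl(v)$ is countable and well ordered, by induction on the level, and $C$ is a finite union of such sets.
\end{proof}

\section{Gluing}
A \emph{patchwork} is a linearly ordered set $H_0=D_1\cup\dots\cup D_r$, where the $D_i$ are structures, such that:

\smallskip\noindent
$\bullet$~~each $D_i\cap D_j$ is closed in $D_i$ and in $D_j$, and inherits the same sorts and data from both;\\
$\bullet$~~the order of $H_0$ extends that of each $D_i$, points precede operators, and S3 holds in $H_0$.

\smallskip\noindent
Lemma~\ref{sep} remains true in a patchwork, since its proof does not use the maps $f_u$.

Suppose that the $D_i$ are in $\K_{k+1}$. The elements of level $k+1$ will be called \emph{top} elements. A top element $u$ belongs to $\cl(v)$ only if $v=u$, so there are finitely many of them. Given $N\in\NN$, the \emph{tail} of a top repeater $u$ is $\bigcup_{j>N}B_{u,j}$. Let $R_N$ consist of the top elements and the elements of their tails.

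\begin{lemma}\label{prune}
Let $S$ be a finite subset of $H_0$. For all large enough $N$:\\
i) the tail of a top repeater $u$ is the open interval $(\max B_{u,N},u)$ of $H_0$, and it is disjoint from $\cl(v)$ whenever $v\ne u$ is top or belongs to $S$;\\
ii) $D_i\setminus R_N$ is a substructure of $D_i$, which belongs to $\K_k$ and contains $\pts(D_i)$.
\end{lemma}
\begin{proof}
Enlarge $S$ so that it contains a generating set of each $D_i$, hence all top elements. Item (i) is lemma~\ref{sep}(ii), applied to the union of the $\cl(v)$ for $v\in S\setminus\{u\}$. Consequently $D_i\setminus R_N$ is the union of the following sets: $\cl(v)$ for $v\in S\cap D_i$ not top; $E_u$ for the top comparators $u\in D_i$; the ranges of $\iota_{u,0},\dots,\iota_{u,N}$ for the top repeaters $u\in D_i$. Now use lemma~\ref{basic}(ii).
\end{proof}

\begin{theorem}[Gluing theorem]\label{glue}
Let $H_0=D_1\cup\dots\cup D_r$ be a patchwork of members of $\K_k$. By adding finitely many points to the ordered set $H_0$, we can obtain $H\in\K_k$ such that $D_i\sub H$ for all $i$.\\
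Moreover, if $k\ge1$ and we are given $E\sub D_1$ with $E\in\K_{k-1}$, and $Z\in U_E$, we can obtain $\tau(E,H)\in Z$.
\end{theorem}
\begin{proof}
For $k=0$, take $H=H_0$. We go from $k$ to $k+1$, using only the coherent family on $\K_k$. Choose $N$ as in lemma~\ref{prune}, with $S$ a generating set of $E$. By S4, we may also require that $\theta^u_{Nj}$ is an isomorphism in $D_i$, for all $j\ge N$ and all top repeaters $u\in D_i$.

\smallskip\noindent
\emph{The points.} The sets $D_i\setminus R_N$ form a patchwork of members of $\K_k$, which we glue into $H^-\in\K_k$. Both $E$ and the $E_u$, for $u$ a top comparator, are substructures of $H^-$. For such a $u$, let $X^0_u$ and $Y^0_u$ be the unions of the sets $X_u(D_i)$ and $Y_u(D_i)$, over the $i$ such that $u\in D_i$. Consider the following conditions on a point extension $H'$ of $H^-$:

\smallskip
$\tau(E,H')\in Z$;

$|X_u(H')|=|Y_u(H')|$, for each exact top comparator $u$;

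$|X_u(H')|+|Y^0_u|\le|Y_u(H')|$, for each slack top comparator $u$.

\smallskip\noindent
By coherence, each of these finitely many conditions holds for $U_{H^-}$-almost all types $[H^-,H']$. Fix $H'$ satisfying all of them, with its new points outside $H_0$. Let $H=H'\cup H_0$, with the points ordered as in $H'$ and the operators as in $H_0$. Then S1 and S3 hold. The operators of $H'$ keep their data, and all operators keep their maps $\iota$. It remains to define $f_v$ for $v\in R_N$.

\smallskip\noindent
\emph{The tails.} Let $u$ be a top repeater of sort $(E',B)$ and let $j>N$. We have $\iota_{u,N}(B)\cup\pts(H)\sub H'$. We define the maps $f_v$, for $v\in B_{u,j}$, so that $\theta^u_{Nj}$ is an isomorphism in $H$. There is no conflict, since distinct tails are disjoint from each other and from $H'$. Then S4 holds for $u$, and S2 and S4 hold for the elements of its tail. If $u\in D_i$, then $\theta^u_{Nj}$ is also an isomorphism in $D_i$, and $D_i\setminus R_N\sub H'$. Therefore these $f_v$ extend those of $D_i$, and $D_i$ is closed with respect to them. If $u\notin D_i$, the tail of $u$ does not meet $D_i$, for $N$ large enough, by lemma~\ref{sep}(ii).

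\smallskip\noindent
\emph{The top comparators.} For such a $u$, the maps $f_u$ of the various $D_i\ni u$ agree on the intersections of their domains. Let $f^0:X^0_u\to Y^0_u$ be their union. Since $D_i\cap D_j$ is closed in $D_j$,
\[x\in X_u(D_j)\ \text{ and }\ f^0(x)\in Y_u(D_i)\quad\text{imply}\quad x\in X_u(D_i).\]
It follows that $f^0$ is injective. It is bijective in the exact case. By the choice of $H'$, there is an injection from $X_u(H)\setminus X^0_u$ into $Y_u(H)\setminus Y^0_u$, bijective in the exact case. Let $f_u$ be its union with $f^0$. Then S2 holds, and $f_u^{-1}(Y_u(D_i))=X_u(D_i)$ whenever $u\in D_i$.

\smallskip
Thus each $D_i$ is closed in $H$, with its original data. In particular, the maps $\iota$ are embeddings into $H$, and $H$ is a structure.
\end{proof}

\begin{corollary}[Amalgamation]\label{amalg}
Let $E\sub D_1$ and $E\sub D_2$ in $\K_k$, with $D_1\cap D_2=E$. There is $H\in\K_k$ such that $D_1,D_2\sub H$, and such that $x<y$ whenever $x\in D_1\setminus E$ and $y\in D_2\setminus E$ are operators which determine the same cut of $E$.
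\end{corollary}
\begin{proof}
Put the points before the operators. If $x\in D_1\setminus E$ and $y\in D_2\setminus E$ are two points or two operators, put $y<x$ if $y<z<x$ for some $z\in E$, and $x<y$ otherwise. This is a linear order, and we have only to check S3.

Let $u$ be a repeater and $x<u$. The claim is clear if $x$ is a point, if $x$ and $u$ are in the same $D_i$, or if an element of $E$ lies between them. Otherwise $x\in D_1\setminus E$ and $u\in D_2\setminus E$ determine the same cut. By lemma~\ref{sep}(ii), almost all blocks of $u$ lie in this cut, and therefore above $x$.
\end{proof}

\section{Coherent ultrafilters}
We use the following theorem \cite[theorem 2.19]{HN}, also stated in \cite[section 2]{EHN}. Fix a language with relation symbols, including $<$, and function symbols, which may denote partial functions. A \emph{finite model} is a finite structure for this language, in the sense of model theory, which is linearly ordered by $<$. Submodels are closed under the functions.

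\begin{theorem}[Hubi\v cka, Ne\v set\v ril]\label{HN}
Given finite models $K,S$ and $l\in\NN$, there is a finite model $S^*$ with the following property: for every colouring of the copies of $K$ in $S^*$ with $l$ colours, there is a copy of $S$ in $S^*$ in which all copies of $K$ have the same colour.
\end{theorem}

Our structures are infinite, so we first reduce them to finite skeletons.

\smallskip\noindent
{\bf Notation.} Let $S$ be a finite generating set of a structure $D$. For $s\in S$, let $I_s$ be the set of those $x\in D$ for which $s$ is the least element $\ge x$ of $S$. These intervals partition $D$.

\begin{lemma}\label{skel}
Every finite subset $S_0$ of a structure $D$ is contained in a finite generating set $S\supseteq\pts(D)$ such that:\\
i) for each $s\in S$, the set $\cl(s)$ is a union of intervals $I_t$;\\
ii) if $\varphi$ is an isomorphism between substructures of $D$ and $s,\varphi(s)\in S$, then $\varphi(S\cap\cl(s))=S\cap\cl(\varphi(s))$.
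\end{lemma}
\begin{proof}
If $D\in\K_0$, take $S=D$. Suppose the result for $\K_k$ and let $D\in\K_{k+1}$. If $u$ is a top comparator, $D\setminus\{u\}$ is finitely generated. By lemma~\ref{sep}(i), $u$ is least in $D$ or has an immediate predecessor. Add these predecessors to $S_0$, and take $N$ as in lemma~\ref{prune}, for $S_0$.

Fix a finite generating set of each structure which appears in the sort of a top element. Apply the induction hypothesis to $D^-=D\setminus R_N$, and to the set formed by $S_0\cap D^-$ and the images of these generating sets under the maps $\iota_u$ and $\iota_{u,j}$ ($u$ top, $j\le N$). We get a set $S^-$. Let $S$ consist of $S^-$ and the top elements.

For a top comparator $u$, we have $I_u=\{u\}$. For a top repeater $u$, we have $\max B_{u,N}\in S^-$, so $I_u$ consists of $u$ and its tail. These intervals cover exactly $R_N$. Hence the other intervals are those of $S^-$ in $D^-$. This gives (i) for $s\in S^-$. It also gives (ii) for $s\in S^-$, by restricting $\varphi$ to $\gen s\sub D^-$.

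If $s$ is top, $\cl(s)$ is the union of $I_s$ and of the $\cl(t)$, where $t\in S^-$ ranges over the chosen images of generators under the maps carried by $s$. This gives (i). It also gives (ii), because $\varphi$ sends these elements $t$ to the corresponding ones for $\varphi(s)$.
\end{proof}

\begin{theorem}\label{ramsey}
Let $C_1,\dots,C_r\sub D\in\K_k$ and $l\in\NN$. There are $H\in\K_k$ and a finite set $\mathcal H$ of embeddings of $D$ into $H$, with the following property: for every colouring $\chi$ of the substructures of $H$ with $l$ colours, there is $h\in\mathcal H$ such that $\chi(hC_i)=\chi(hC_j)$ whenever $C_i\cong C_j$.
\end{theorem}
\begin{proof}
Choose finite generating sets of the $C_i$ which correspond to each other under the isomorphisms between the $C_i$. Let $S$ be given by lemma~\ref{skel} for their union. We make the ordered set $S$ into a finite model. For each type of a nonempty tuple of length $\le|S|$ from $S$, we take the relation ``$\vec s$ has this type''. For $1\le n,j\le|S|$, we take the $n$-ary function which sends $\vec s$ to the $j$-th element of $S\cap\gen{\vec s\,}$, or to $s_1$ if there is none.

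The submodels of $S$ are the sets $K$ with $S\cap\gen K=K$. For these, lemma~\ref{skel}(i) gives $\gen K=\bigcup_{s\in K}I_s$. An isomorphism $\psi:K\to K'$ of submodels preserves types. Therefore:

\smallskip\noindent
$(*)$\quad $\psi$ extends to an isomorphism $\gen K\to\gen{K'}$, which maps each $I_s$ onto $I_{\psi(s)}$.

\smallskip\noindent
Put $K_i=S\cap C_i$. By lemma~\ref{skel}(ii), $C_i\cong C_j$ implies $K_i\cong K_j$. By repeated use of theorem~\ref{HN}, there is a finite model $S^*$ such that, for every colouring of its submodels with $l$ colours, some embedding $g:S\to S^*$ gives the same colour to $gK_i$ and $gK_j$ whenever $K_i\cong K_j$.

Let $g,g'$ be two embeddings of $S$ into $S^*$. Their ranges meet in a submodel $gK=g'K'$, and $(*)$ applies to $g'^{-1}g:K\to K'$. In particular, if $t=g(s)$, the sort of $s$ and the order type of $I_s$ depend only on $t$. Let $H_0$ be the set of pairs $(t,\alpha)$, where $t=g(s)$ for some $g,s$, and $\alpha$ is less than the order type of $I_s$. Put the points first, and order the points and the operators lexicographically. Let $\widetilde g:D\to H_0$ send the $\alpha$-th element of $I_s$ to $(g(s),\alpha)$. This map is increasing, and we use it to transport the structure of $D$.

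The sets $\widetilde gD$ form a patchwork. Indeed $\widetilde gD\cap\widetilde g'D=\widetilde g\gen K=\widetilde g'\gen{K'}$, and the two induced structures agree by $(*)$. As for S3, if $u\in I_s$ is a repeater, almost all its blocks lie in $I_s$, and $\widetilde gI_s$ is an interval of $H_0$. Let $H$ be given by theorem~\ref{glue}, and let $\mathcal H$ be the set of all $\widetilde g$.

Given $\chi$, colour $gK_i$ with $\chi(\widetilde gC_i)$. This is unambiguous, since $\widetilde gC_i=\{(t,\alpha)\in H_0;\ t\in gK_i\}$. Colour the other submodels arbitrarily. The choice of $S^*$ gives the result.
\end{proof}

\begin{theorem}\label{ultra}
There is a coherent family on $\K_k$ which, if $k\ge1$, extends the one given on $\K_{k-1}$.
\end{theorem}
\begin{proof}
The isomorphism types of members of $\K_k$ form a set. We look for a point in the product, over these types, of the compact spaces of ultrafilters on $T(C)$. It must satisfy closed conditions of two kinds:

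(a) $Z\in U_E\iff r_{C,E}^{-1}(Z)\in U_C$, where $E\sub C\in\K_k$ and $Z\subseteq T(E)$;

(b) $Z\in U_E$, where $E\in\K_{k-1}$ and $Z$ belongs to the given ultrafilter on $T(E)$.

\noindent
It suffices to satisfy finitely many of them. By corollary~\ref{amalg}, applied over the empty structure, we may suppose that all the structures which they mention are substructures $C_1,\dots,C_r$ of a single $D$. Let $\mathcal Z$ be the finite family of the sets $Z$ and $r_{C,E}^{-1}(Z)$ which they mention. Take $H$ and $\mathcal H$ from theorem~\ref{ramsey}, with $l=2^{|\mathcal Z|}$.

We claim that $H$ has a point extension $H'$ such that $\tau(hE,H')\in Z$, for all $h\in\mathcal H$ and all our conditions $(E,Z)$ of kind (b). If $k=0$, take $H'=H$. Otherwise, let $E^*$ be the union of $\pts(H)$ and of all these $hE$. It is a substructure of $H$ which belongs to $\K_{k-1}$. The intersection $Z^*$ of the sets $r_{E^*,hE}^{-1}(Z)$ belongs to $U_{E^*}$. Theorem~\ref{glue}, applied to the single piece $H$ and to $(E^*,Z^*)$, gives $H'$.

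Colour each $C\sub H$ with $\{Z\in\mathcal Z;\ \tau(C,H')\in Z\}$, and take $h\in\mathcal H$ as in theorem~\ref{ramsey}. For each isomorphism type among the $C_i$, choose a representative $C_j$ and take the principal ultrafilter at $\tau(hC_j,H')$. Then, for every $i$ and every $Z\in\mathcal Z$ contained in $T(C_i)$, we have $Z\in U_{C_i}$ iff $\tau(hC_i,H')\in Z$. So the conditions (b) hold. The conditions (a) hold because $r_{C,E}(\tau(hC,H'))=\tau(hE,H')$.
\end{proof}

This completes the recursion. We put $\K=\bigcup_k\K_k$; we have a coherent family $(U_E)_{E\in\K}$.

\section{The homogeneous structure}
From now on, $\K$ and $(U_E)$ are constructed in the constructible universe $L$. Let $L[g]$ be obtained by collapsing a large enough cardinal to $\omega$, with finite conditions, so that $\K$ has countably many isomorphism types in $L[g]$. Isomorphic copies in $L[g]$ of members of $\K$ are also called structures. An embedding is determined by finitely many values, so every finite diagram of structures and embeddings has a copy in $L$.

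In $L[g]$, corollary~\ref{amalg} and the construction of Fra\"\i ss\'e give a union $\M$ of a countable chain of structures, with the \emph{extension property}:

\smallskip
\centerline{if $C\sub\M$ and $C\sub D\in\K$, some embedding $D\to\M$ is the identity on $C$.}

\smallskip\noindent
Here $C\sub\M$ means that $C$ is a substructure of a member of the chain. By back and forth, any isomorphism between substructures of two such limits extends to an isomorphism of the limits. Let $\Gamma$ be the automorphism group of $\M$ in $L[g]$, and $\Gamma_C$ the pointwise stabilizer of $C$.

For $P\sub\M$, the sets $\Ext(P,\M)$ and $X_m(P,\M)$ are defined by taking unions along the chain. The group $\Gamma_P$ acts on them, with $\gamma(F,i)=(\gamma F,i)$. A comparator $u\in\M$ of sort $(E,m,n)$ gives an injection $f_u:X_m(E_u,\M)\to X_n(E_u,\M)$.

\begin{lemma}\label{fixed}
The set $\pts(\M)$ is infinite. If $P\sub C\sub\M$, the points fixed by $\Gamma_C$ are those of $C$, and the elements of $X_m(P,\M)$ fixed by $\Gamma_C$ are those of $X_m(P,C)$.
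\end{lemma}
\begin{proof}
All members of $\K_0$ embed into $\M$. If $a\notin C$ is a point, amalgamate over $C$ two copies of a substructure containing $C$ and $a$; this shows that $\Gamma_C$ moves $a$. Finally, if $\Gamma_C$ fixes $(F,i)$, it fixes each element of the finite ordered set $\pts(F)$, so $F\subseteq C$.
\end{proof}

\subsection*{Supports}
Let $P\sub\M$ and let $\Gamma_P$ act on a set $X$. The set and the action may lie in an extension of $L[g]$. We say that $C$ \emph{supports} $x\in X$ if $P\sub C\sub\M$ and $\Gamma_C$ fixes $x$. In this case, for an embedding $e:C\to\M$ which is the identity on $P$, we put $x_e=\gamma x$, where $\gamma\in\Gamma$ is any extension of $e$.

The next theorem is the reason for introducing repeaters.

\begin{theorem}\label{nooperator}
Suppose that each $C$ supports only finitely many elements of $X$. Then every $x\in X$ which has a support has a support in $\Ext(P,\M)$.
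\end{theorem}
\begin{proof}
Choose a support $C$ of $x$ for which the set of operators of $C\setminus P$ has the least possible order type. We may suppose that $C$ has a point. Assume that $C\setminus P$ contains an operator.

Since $C$ is finitely generated, $C\setminus P$ has a greatest element $c$, which is an operator. By lemma~\ref{sep}(i), there is a greatest $b<c$ in $P\cup\pts(C)$. Put
\[E=\{y\in C;\ y\le b\},\quad B=\{y\in C;\ y\le c\},\quad J=B\setminus E,\quad C'=C\setminus J=E\cup P.\]
By lemmas \ref{basic} and \ref{sep}, $E$, $B$ and $C'$ are substructures of $C$. We show that $C'$ supports $x$, which contradicts the choice of $C$.

Form $D$ from $C$ by replacing the interval $J$ with consecutive copies $J=J_0<J_1<\cdots$, followed by one new element $u$. Let $e_i:C\to D$ be the identity on $C'$ and send $J$ to $J_i$. Transport the data of $C$ by the maps $e_i$, and make $u$ a repeater of sort $(E,B)$, with $\iota_{u,i}=e_i{\restriction}B$. Then $D$ is a structure. Indeed S4 holds for $u$ by construction. Axiom S3 is preserved, because almost all blocks of a repeater of $J$ lie in $J$, and almost all blocks of a repeater above $c$ lie above $c$. The $e_i$ are embeddings, by lemma~\ref{basic}(ii).

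By the extension property, we may suppose that $D\sub\M$. Then $D$ supports all the $x_{e_i}$, so $x_{e_i}=x_{e_j}$ for some $i<j$.

Now let $e,e':C\to\M$ be any embeddings which are the identity on $C'$. Amalgamate over $C'$ a substructure containing $eC\cup e'C$ with a new copy of $C$ (corollary~\ref{amalg}). We get an embedding $e'':C\to\M$, the identity on $C'$, such that $e''J$ lies above $eJ$ and $e'J$. The sets $e_iC\cup e_jC$ and $eC\cup e''C$ are substructures, by lemma~\ref{basic}(ii). They are isomorphic by $ee_i^{-1}\cup e''e_j^{-1}$, since this map preserves the order and the data of an operator $v$ involve only $\cl(v)$ and the points. Extending this isomorphism to an element of $\Gamma_P$, we get $x_e=x_{e''}$. In the same way $x_{e'}=x_{e''}$. Thus $x_e=x_{e'}$, which means that $C'$ supports $x$.
\end{proof}

\begin{theorem}\label{inter}
If $F,F'\in\Ext(P,\M)$ support $x$, so does $E=F\cap F'$.
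\end{theorem}
\begin{proof}
Let $e:F\to\M$ be an embedding which is the identity on $E$. We must show that $x_e=x$. By corollary~\ref{amalg}, there is a third copy of $F$ over $E$ which meets both $F$ and $eF$ in $E$ only. Comparing each of them with this copy, we are reduced to the case where $F\cap eF=E$.

Let $Q$ and $Q_0$ be members of $\Ext(P,\M)$ which contain $F\cup F'$ and $F\cup eF$ respectively. Identify the finite ordered set $\pts(Q\cup Q_0)$ with a subset of $\QQ$. We use Mostowski's lemma \cite[section 4.5]{jech}: in the automorphism group of $(\QQ,<)$, the pointwise stabilizers of two finite sets generate the pointwise stabilizer of their intersection. It gives automorphisms $g_1,\dots,g_r$ of $(\QQ,<)$, with $r\ge2$ even, such that $g_i$ fixes $\pts(F)$ for $i$ odd, $g_i$ fixes $\pts(F')$ for $i$ even, and $g_1\cdots g_r$ agrees with $e$ on $\pts(F)$.

Take abstract copies $h_i:Q\to Q_i$ $(1\le i\le r)$, where each $h_i$ is the identity on $E$, and make the following identifications and no others:

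\smallskip
$h_1$ is the identity on $F$, and $h_r=e$ on $F$;

for $1\le i<r$, $h_i=h_{i+1}$ on $F'$ if $i$ is odd, and on $F$ if $i$ is even.

\smallskip\noindent
The pieces $Q_0,\dots,Q_r$ are thus attached in a cycle. In each piece, the two faces along which it is attached meet in $E$. So adjacent pieces meet in their common face, and other pieces meet in $E$.

Send the points of $Q_0$ into $\QQ$ by inclusion, and those of $Q_i$ by $g_1\cdots g_ih_i^{-1}$. These maps are increasing and agree on the overlaps. Order all the points according to their images, breaking ties arbitrarily. All operators are in $P$, so we have a patchwork. Glue it, and embed the result into $\M$ by an embedding which is the identity on $Q_0$. The $h_i$ become embeddings of $Q$ into $\M$. Since $F$ and $F'$ both support $x$, we get $x=x_{h_1}=\dots=x_{h_r}=x_e$.
\end{proof}

\section{A model of ZF}
Let $\kappa=\omega_2^L$. Let $\mathbb C\in L$ be the forcing whose conditions are the partial functions from $\kappa\times\kappa$ to $2$ of cardinality $<\kappa$, as computed in $L$. In $L[g]$, let $\mathbb P$ be the product with finite supports of copies of $\mathbb C$, indexed by the elements of $\M$. Let $G$ be $\mathbb P$-generic over $L[g]$.

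For $u\in\M$ and $\xi<\kappa$, the filter $G$ gives a function $c_{u,\xi}:\kappa\to2$, which we call a \emph{row}. We use the same word for its index $(u,\xi)$. By genericity, the rows are pairwise distinct. A \emph{code} of $u$ is a sequence $c_{u,j}=(c_{u,j(n)})_{n\in\NN}$, where $j:\NN\to\kappa$ is an injection which belongs to $L$. Let $u^*$ be the set of all codes of $u$. Let $\M^*$ be the function which sends each finite tuple $(u_1^*,\dots,u_n^*)$ to $\tp(u_1,\dots,u_n)$, represented by an element of $L$. Our model is
\[\N=L(\M^*),\]
the least inner model of ZF in $L[g][G]$ which has $\M^*$ as an element.

\smallskip\noindent
{\bf Notation.} ``Definable from $\vec y$\,'' means ordinal definable in $\N$ from $\M^*$ and $\vec y$. These sets are enumerated, uniformly in $\N$, by a function $\alpha\mapsto\Phi(\alpha,\vec y)$ on the ordinals. All formulas are evaluated in $\N$. Their parameters may be $\M^*$, elements of $L$, sets $u^*$ and codes, all of which have canonical $\mathbb P$-names. The \emph{rows of a formula} are the rows of the codes which occur in it.

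\smallskip
Every element of $\N$ is definable from finitely many elements of the transitive closure of $\M^*$, and therefore from finitely many codes.

Given $\gamma\in\Gamma$ and permutations $\pi_u\in L$ of $\kappa$, almost all trivial, the map $(u,\xi)\mapsto(\gamma u,\pi_u\xi)$ induces an automorphism of $\mathbb P$, which we call a \emph{symmetry}. It sends the name of $c_{u,j}$ to that of $c_{\gamma u,\pi_uj}$, and the name of $u^*$ to that of $(\gamma u)^*$. It fixes the name of $\M^*$.

\begin{lemma}\label{sym}
i) If $p$ forces $\varphi$, so does the restriction of $p$ to the rows of $\varphi$.\\
ii) Suppose that $\gamma\in\Gamma$ fixes every $u$ which has a code occurring in $\varphi$. Then $\varphi(w_1^*,\dots,w_n^*)$ is equivalent to $\varphi((\gamma w_1)^*,\dots,(\gamma w_n)^*)$.\\
iii) Every subset of $\omega_1^L$ which is in $\N$ is in $L$.
\end{lemma}
\begin{proof}
i) Let $q$ extend this restriction. A symmetry with $\gamma=1$ fixes the rows of $\varphi$, and moves the other rows used by $p$ away from those used by $q$. The image of $p$ forces $\varphi$ and is compatible with $q$.\\
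ii) If the formula holds, it is forced by a condition in $G$ which uses only its rows. The symmetry given by $\gamma$ alone fixes this condition. Apply the same argument to the negation.\\
iii) Write the set as $y=\{\alpha<\omega_1^L;\ \varphi(\alpha)\}$, where the parameters of $\varphi$ are $\M^*$, ordinals, and codes of distinct elements $u_1,\dots,u_n$. Let $R$ be the set of $(\alpha,p_1,\dots,p_n)$ such that the condition with $p_i$ at $u_i$ forces $\varphi(\alpha)$. The pair $(\M,\vec u)$ is determined up to isomorphism by $\K$ and $\tp(\vec u)$. So $R$ is definable in $L[g]$ from parameters in $L$, and $R\in L$ by homogeneity of the collapse. By (i), $y$ belongs to the extension of $L$ by the coordinates $u_1,\dots,u_n$ of $G$. But $\mathbb C^n$ is closed, in $L$, under decreasing sequences of length $<\kappa$.
\end{proof}

\begin{lemma}\label{nocode}
Let $X$ be Dedekind-finite in $\N$ and definable from a tuple $\vec c$ of codes. Then every element of $X$ is definable from $\vec c$ and finitely many sets $u^*$.
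\end{lemma}
\begin{proof}
Let $\mathcal D$ be the class of sets which are so definable. Suppose that $X\not\subseteq\mathcal D$. An element of $X\setminus\mathcal D$ has the form $t(\vec d\,)=\Phi(\alpha,\vec c,\vec d\,)$, where $\vec d$ is a tuple of codes. By regrouping rows and adding new ones, we may suppose that $\vec d=(c_{u_1,j_1},\dots,c_{u_s,j_s})$, with the $u_i$ distinct, and that $\vec d$ has no row in common with $\vec c$. Some condition $p$, using only the rows of $\vec c$ and $\vec d$, forces that $X$ is Dedekind-finite and that $t(\vec d\,)\in X\setminus\mathcal D$.

Choose in $L$ the indices of tuples $\vec d_0=\vec d,\vec d_1,\vec d_2,\dots$ of codes of $u_1,\dots,u_s$, having no rows in common with each other or with $\vec c$. Let $p'$ be the union of the copies of $p$ obtained by moving $\vec d$ to $\vec d_n$. It is a condition, and it forces $t(\vec d_n)\in X\setminus\mathcal D$ for all $n$. The sequence $(\vec d_n)_{n\in\NN}$ is forced to be in $\N$, because its rows at $u_i$ can be gathered into one code. So there are $n\ne n'$ and a condition $q$ which forces
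\[t(\vec d_n)=t(\vec d_{n'})\notin\mathcal D.\]
We may suppose that $q$ uses only the rows of $\vec c$, $\vec d_n$ and $\vec d_{n'}$.

Work with any generic filter which contains $q$. Call a tuple of codes of $u_1,\dots,u_s$ \emph{$n$-good} if it has no row in common with $\vec c$, and if its rows extend the partial functions which $q$ assigns to the corresponding rows of $\vec d_n$. Define \emph{$n'$-good} similarly. If $\vec a$ is $n$-good, $\vec b$ is $n'$-good, and they have no common row, then $t(\vec a)=t(\vec b)$. Indeed, a symmetry fixes $\vec c$, sends $\vec d_n,\vec d_{n'}$ to $\vec a,\vec b$, and sends $q$ into the filter.

By genericity, for any two $n$-good tuples there is an $n'$-good tuple with no row in common with either. So $t$ is constant on the set of $n$-good tuples. This set contains $\vec d_n$ and is definable from $\vec c,u_1^*,\dots,u_s^*$. Hence $t(\vec d_n)\in\mathcal D$, a contradiction.
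\end{proof}

\subsection*{The Dedekind-finite sets of $\N$}
We now identify each $u\in\M$ with $u^*$. The order, the sorts and the data of $\M$ can be read from the types of finite tuples. So $\M$ belongs to $\N$, and so do the sets $X_m(P,\M)$ for $m\in L$, and the injections $f_u$.

For $F\in\Ext(P,\M)$, let $\vec w_F$ be a fixed generating tuple of $P$, followed by the increasing list of $\pts(F)$. Then $F=\gen{\vec w_F}$, and $\vec w_{\gamma F}=\gamma\vec w_F$ for $\gamma\in\Gamma_P$.

\begin{lemma}\label{equiv}
Let $f\in\N$ be a map between two sets built, by finite disjoint sums and products, from $\NN$, $\pts(\M)$ and sets $X_m(P,\M)$ with $m\in L$. Then $f$ commutes with $\Gamma_C$, for some $C\sub\M$ which contains these $P$.
\end{lemma}
\begin{proof}
Let $C$ also contain the elements whose codes occur in a definition of $f$. Apply lemma~\ref{sym}(ii) to the formula $f(z)=z'$, in which $z$ and $z'$ are described by integers, points and tuples $\vec w_F$.
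\end{proof}

\begin{theorem}\label{classif}
In $\N$, the set $\pts(\M)$ and the sets $X_m(P,\M)$, $m\in L$, are Dedekind-finite. Conversely, let $X$ be Dedekind-finite in $\N$. Then, for every large enough $P\sub\M$, there is a multiplicity $m\in L$ on $P$ such that $X$ is equipotent in $\N$ with $X_m(P,\M)$.
\end{theorem}
\begin{proof}
By lemma~\ref{equiv}, all the terms of a sequence in one of the former sets are fixed by a single $\Gamma_C$. By lemma~\ref{fixed}, the sequence has finite range.

Now let $X$ be definable from the codes $\vec c$, and let $P$ be any substructure which contains the elements that they code. By lemma~\ref{nocode}, each $x\in X$ has the form $\Phi(\alpha,\vec c,\vec v)$, with $\vec v$ in $\M$. For $\gamma\in\Gamma_P$, put $\gamma x=\Phi(\alpha,\vec c,\gamma\vec v)$. By lemma~\ref{sym}(ii), this is well defined and is an action of $\Gamma_P$ on $X$.

Let $P\sub C=\gen{\vec w}$. Then \emph{$C$ supports $x$ iff $x$ is definable from $\vec c,\vec w$.} One direction is clear. For the other, suppose that $C$ supports $x=\Phi(\alpha,\vec c,\vec v)$. By homogeneity, $x$ is the common value of the $\Phi(\alpha,\vec c,\vec v\,')$ such that $\tp(\vec w,\vec v\,')=\tp(\vec w,\vec v)$, and this type is an element of $L$.

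Consequently, the elements supported by $C$ form a subset of $X$ which is well orderable in $\N$, hence finite. By theorems \ref{nooperator} and \ref{inter}, each $x\in X$ has a least support in $\Ext(P,\M)$. Let $X_F$ be the finite set of those $x$ for which this support is $F$. By the equivalence above, the partition $(X_F)$ of $X$ is in $\N$. So is the family of the linear orders on the $X_F$ given by the enumerations $\Phi(\cdot,\vec c,\vec w_F)$.

We have $\gamma X_F=X_{\gamma F}$, so $|X_F|$ depends only on $[P,F]$. Call it $m([P,F])$. Sending the $i$-th element of $X_F$ to $(F,i)$, we get a bijection in $\N$ from $X$ onto $X_m(P,\M)$.

Finally, a point extension of $P$ is described by a finite order and countably many finite maps. So $T(P)$ has cardinality at most $2^{\aleph_0}=\aleph_1$ in $L$, and $m\in L$ by lemma~\ref{sym}(iii).
\end{proof}

\section{The arithmetic of Dedekind-finite cardinals}
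For $P\sub\M$, consider the ultrapower $\NN^{T(P)}/U_P$, computed in $L$. If $P\sub C$, then, by coherence and \L o\'s's theorem, composition with $r_{C,P}$ is an elementary embedding of it into the ultrapower attached to $C$. Let $\gn$ be the direct limit of this directed system. It belongs to $\N$. It is an elementary extension of $\NN$, equipped with all its relations and functions; these are the same in $L$ and in $\N$, by lemma~\ref{sym}(iii). Let $[d]_P\in\gn$ be the class of $d:T(P)\to\NN$.

We call $[\widehat m]_P$ the \emph{measure} of $X_m(P,\M)$. The measure of a finite disjoint sum, or product, of such sets is the corresponding sum, or product, in $\gn$.

\begin{theorem}[Pigeonhole principle]\label{pigeon}
Let $Z,Z'$ be built from sets $X_m(P,\M)$, $m\in L$, by finite disjoint sums and products. If $\N$ contains an injection $f:Z\to Z'$, the measure of $Z$ is at most that of $Z'$.
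\end{theorem}
\begin{proof}
Take $C$ from lemma~\ref{equiv}. For $F\in\Ext(C,\M)$, let $Z(F)$ and $Z'(F)$ be the finite sets obtained by replacing $\M$ with $F$. By lemma~\ref{fixed}, they are the sets of fixed points of $\Gamma_F$ in $Z$ and $Z'$. So $f$ maps $Z(F)$ into $Z'(F)$, and $|Z(F)|\le|Z'(F)|$. As functions of $[C,F]$, these two integers represent the two measures. By the extension property, every element of $T(C)$ is of this form.
\end{proof}

By theorems \ref{classif} and \ref{pigeon}, each Dedekind-finite set $X$ of $\N$ has a well defined measure $\#X\in\gn$, namely that of any $X_m(P,\M)$ equipotent with it. The map $\#$ is definable in $\N$. It respects sums and products, and $\#X\le\#Y$ whenever $X$ injects into $Y$. A finite set with $l$ elements has measure $l$, as is seen with the multiplicity $\delta_l$ which is $l$ at $[P,P]$ and $0$ elsewhere.

\begin{theorem}\label{converse}
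If $X,Y$ are Dedekind-finite in $\N$ and $\#X\le\#Y$, then $\N$ contains an injection from $X$ into $Y$.
\end{theorem}
\begin{proof}
By theorem~\ref{classif}, we may suppose that $X=X_m(P,\M)$ and $Y=X_n(P,\M)$, with the same $P$. Then $\widehat m\le\widehat n$ almost everywhere for $U_P$.

If $\widehat n-\widehat m$ is almost everywhere equal to an integer $l$, put $m'=m+\delta_l$. Then $(P,m',n)$ is an exact comparator sort. Otherwise put $m'=m$, and $(P,m',n)$ is a slack comparator sort. In both cases $X\subseteq X_{m'}(P,\M)$.

Choose a point extension $F$ of $P$ such that $|X_{m'}(P,F)|\le|X_n(P,F)|$, with equality in the exact case. Add above $F$ a comparator $u$ of this sort, with $E_u=P$ and with any injection for $f_u$. This is a structure, and we can embed it into $\M$ by an embedding which is the identity on $P$. Then $f_u$ is an injection in $\N$ from $X_{m'}(P,\M)$ into $Y$.
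\end{proof}

\begin{theorem}\label{main}
The following hold in the model $\N$ of ZF:\\
i) there is an infinite Dedekind-finite set;\\
ii) of any two Dedekind-finite sets, one injects into the other;\\
iii) the map $\#$ is an isomorphism from the Dedekind-finite cardinals, with their sum, product and order, onto $\gn$, which is a proper elementary extension of $\NN$.
\end{theorem}
\begin{proof}
i) Take $\pts(\M)$.\\
ii) The order of $\gn$ is linear, so this follows from theorem~\ref{converse}.\\
iii) By theorems \ref{pigeon} and \ref{converse} and the Cantor--Bernstein theorem, $\#$ is an embedding. The measure of $\pts(\M)$ exceeds every integer, so the extension is proper.

It remains to see that every $[d]_P$ is a measure. In $L$, by induction on the number of points of $F$, define $\mu:T(P)\to\mathbb Z$ such that
\[\sum_{F'\in\Ext(P,F)}\mu([P,F'])=d([P,F]).\]
Write $\mu=n-m$, where $m,n$ are multiplicities. Then $\widehat n=\widehat m+d$. By theorem~\ref{converse}, there is an injection from $X_m(P,\M)$ into $X_n(P,\M)$. The complement of its range is Dedekind-finite and, by additivity, has measure $[d]_P$.
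\end{proof}

The model $\N$ is an inner model of a set-generic extension of $L$, and we made no assumption on $L$. Therefore:

\begin{corollary}
The theory ZF + ``there is an infinite Dedekind-finite set'' + ``any two Dedekind-finite cardinals are comparable'' is equiconsistent with ZF.\qed
\end{corollary}

\noindent
{\small{\bf Remark.} Let $\nu\in\gn$ be nonstandard and, for each integer $n\ge2$, let $\mathfrak x_n$ be the Dedekind-finite cardinal of measure $n^\nu$. Then $\mathfrak x_n<\mathfrak x_{n+1}$ and $\mathfrak x_m\cdot\mathfrak x_n=\mathfrak x_{mn}$. These cardinals are the counterpart, in $\N$ and for injections, of the sets $\gimel\mathbf n$ of \cite{krivine}.}

\end{document}
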